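\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\gg{\mathfrak{g}}
\def\CC{\mathbf{C}}
\def\NN{\mathcal{N}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cm}[2]{\langle #1,#2\rangle}

\title{The algebraic integration of Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article answers the coquecigrue problem in the algebraic form in which J.-L. Loday posed it: find a generalization of groups which is related to Leibniz algebras as groups are related to Lie algebras. We define such a structure by finitely many identities, and groups form a subvariety. Lie's theorems hold in their local form: the tangent functor is an equivalence between local Lie coquecigrues and finite dimensional real Leibniz algebras, under which local Lie groups correspond to Lie algebras. The descending central series of a discrete coquecigrue gives a Leibniz ring, the Mal'cev correspondence extends to all nilpotent rational Leibniz algebras, and free coquecigrues give free Leibniz algebras over $\Q$. The last result cannot be improved by changing the definition. We prove that, for every generalization of groups and of their central series, the analogue of Witt's theorem fails at every prime number.
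\end{abstract}

\section*{Introduction}

The main result of this article is an equational definition of \emph{coquecigrues}, together with the theorems which tie them to Leibniz algebras. A \emph{(left) Leibniz algebra} is a module $\gg$ with a bilinear bracket such that
$$[x,[y,z]]=[[x,y],z]+[y,[x,z]].$$
Groups produce Lie algebras in two ways, through the tangent space of a Lie group and through the descending central series of a discrete group. J.-L. Loday asked for a structure which produces Leibniz algebras in the same two ways (\cite{Lo93,Lo03}, \cite[Section 14]{Lo11}; see also \cite{Ki,Da2}). The requirements can be stated as follows.
\begin{enumerate}
\item[(P1)] Groups are coquecigrues.
\item[(P2)] Lie's correspondence extends to smooth coquecigrues and Leibniz algebras, and the coquecigrue of a Lie algebra is a group.
\item[(P3)] A coquecigrue has a descending central series, which is the usual one for a group, and the associated graded object is a Leibniz algebra.
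\item[(P4)] As in Witt's theorem, free coquecigrues give free Leibniz algebras.
\end{enumerate}
We construct one variety which satisfies (P1), the local form of (P2), (P3), and (P4) over $\Q$. We also prove that (P1), (P3) and (P4) are incompatible over $\Z$, and over each localization $\Z_{(p)}$. Thus the discrete problem has a solution over a subring $R$ of $\Q$ if and only if $R=\Q$.

Earlier work treats the smooth and the discrete questions separately. M.K. Kinyon and A. Weinstein \cite{KW} attached one-sided loops to Leibniz algebras, but for a Lie algebra these do not give the Lie group. Kinyon \cite{Ki} showed that the tangent space of a Lie rack is a Leibniz algebra, and he integrated the split Leibniz algebras. S. Covez \cite{Co} integrated every Leibniz algebra into a local Lie rack, and M. Bordemann and F. Wagemann \cite{BW} gave a global construction which is not functorial. These constructions select one rack among the many which have a given tangent algebra, and they do not characterize it by axioms. J. Mostovoy \cite{Mo2} gave a formal solution, in which the object to be integrated is the linear map from $\gg$ to its Lie quotient. On the discrete side, T. Datuashvili \cite{Da1,Da2} defined central series for groups acting on themselves, and obtained free Leibniz algebras from a subcategory. That subcategory does not contain the groups with their conjugation, and Theorem \ref{obstruction} shows that it cannot.

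Our approach is easiest to explain for a Lie group. Write $x\rhd y=xyx^{-1}$ and $\cm xy=(x\rhd y)y^{-1}$. Every group satisfies
\begin{equation}\label{HP}
x^2y^2=\big(x\rhd\cm xy\big)\,(xy)^2,
\end{equation}
which is a form of the Hall--Petresco identity for the exponent $2$. In exponential coordinates, squaring is $x\mapsto 2x$ and conjugation is $e^{\ad x}y$. Let $m_n$ be the component of degree $n$ of the product. Then \eqref{HP} expresses $(2^n-2)m_n$ in terms of the components of lower degree. Hence \eqref{HP} determines the Campbell--Hausdorff series, and \emph{associativity plays no role in this computation}. We therefore drop associativity and take \eqref{HP} as an axiom.

There is one difficulty. If the square of $x$ means $xx$, then \eqref{HP} with $y=x$ forces $\cm xx=1$, and only Lie algebras can appear. So we make squaring a separate operation $s$, and we add an axiom which says that $xx$ and $s(x)$ differ by a square root of $\cm xx$. The choice of \eqref{HP} is not claimed to be the only possible one.

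The article is organized as follows.

\subsection*{Section 1: Leibniz algebras}
We solve the recursion given by \eqref{HP}. The result is a Campbell--Hausdorff series for Leibniz algebras, and we prove that it converges.

\subsection*{Section 2: Coquecigrues}
We define coquecigrues, their descending central series and their cohomology, and we prove (P1) and (P3). The series is the one given by higher commutators in the sense of Mostovoy \cite{Mo1} for loops, and of M. Hartl and B. Loiseau \cite{HL} in general. The idea of adding power operations to the conjugation of a group appears in \cite{SV}.

\subsection*{Section 3: Coquecigrues and Leibniz algebras}
This section contains the main theorems. Theorem \ref{lie} is the equivalence between local Lie coquecigrues and Leibniz algebras. Theorem \ref{malcev} is the Mal'cev correspondence, whose proof follows M. Lazard's method of recovering the linear operations inside free objects \cite{La1,La2}. Theorem \ref{witt} is Witt's theorem over $\Q$, and Theorem \ref{obstruction} is the obstruction at every prime. Theorem \ref{vanest} is a van Est isomorphism in all degrees.

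The existence part of Theorem \ref{lie} is local. For simply connected analytic coquecigrues the tangent functor remains fully faithful (Proposition \ref{global}), but it does not reach every Leibniz algebra (Remark \ref{limit}).

\section{Leibniz algebras}

In a Leibniz algebra, $\ad x=[x,-]$ is a derivation and $\ad[x,y]=[\ad x,\ad y]$. The free Leibniz algebra on a free module $V$ is $\bigoplus_{n\geq1}V^{\otimes n}$, where $x_1\otimes\dots\otimes x_n$ stands for $[x_1,[x_2,\dots[x_{n-1},x_n]]]$ (see \cite{LP}). A Leibniz algebra has \emph{class $\leq c$} if these brackets vanish for $n=c+1$. All brackets of $c+1$ elements then vanish.

For $c\geq2$, let $R_c\subset\Q$ be the ring generated by the numbers $1/(2^n-2)$, $2\leq n\leq c$. It contains $1/c!$, because a prime $p$ divides $2^p-2$.

We first work in the completed free nonassociative $\Q$-algebra on $x,y$, whose product is also written as a bracket. A series is called \emph{mixed} if each of its monomials contains both letters.

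\begin{proposition}\label{series}
There is a unique pair of mixed series $\mu,u$ such that $m=x+y+\mu$ and $v=e^{\ad x}u$ satisfy
\begin{equation}\label{eqm}
m(u,y)=e^{\ad x}y,\qquad m(2x,2y)=m\big(v,2m(x,y)\big).
\end{equation}
Their coefficients in degrees $\leq c$ lie in $R_c$. Uniqueness also holds in the completed free algebra of any variety defined by multilinear identities.
\end{proposition}

\begin{proof}
The equations can be written
\begin{align}
u&=(e^{\ad x}-1)y-\mu(u,y),\label{E1}\\
\mu(2x,2y)-2\mu(x,y)&=v+\mu\big(v,\,2x+2y+2\mu(x,y)\big).\label{E2}
\end{align}
The series $u$ and $v$ begin in degree $2$, and $\mu$ is mixed. Hence, in degree $n$, the last term of each equation involves only the components $\mu_k,u_k$ with $k<n$. So \eqref{E1} determines $u_n$, and then \eqref{E2} determines $(2^n-2)\mu_n$. Both are mixed.
\end{proof}

The first terms are $u=[x,y]+\cdots$ and
$$m(x,y)=x+y+\tfrac12[x,y]+\tfrac14[x,[x,y]]+\tfrac16[[x,y],x]+\tfrac1{12}[[x,y],y]+\cdots$$

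\begin{proposition}\label{special}
\begin{enumerate}
\item In Lie algebras, $m$ is the Campbell--Hausdorff series $\log(e^xe^y)$.
\item In Leibniz algebras which satisfy $[[x,y],z]=0$, we have $u=(e^{\ad x}-1)y$ and $\mu=\frac12u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use uniqueness. By \eqref{HP}, the Lie series $\log(e^xe^y)$ and $\log(e^xe^ye^{-x}e^{-y})$ solve \eqref{eqm}. In the second case, the proposed series have $\ad u=\ad v=0$, so the last terms of \eqref{E1} and \eqref{E2} vanish. Then \eqref{E1} is clear, and both sides of \eqref{E2} equal $(e^{2\ad x}-e^{\ad x})y$.
\end{proof}

\begin{proposition}\label{convergence}
Let $\gg$ be a real Leibniz algebra with a complete norm such that $|[x,y]|\leq|x||y|$. Then $m$ and $u$ converge absolutely for $2|x|+|y|\leq1/6$.
\end{proposition}

\begin{proof}
In the nonassociative series $\mu$ and $u$, replace each coefficient by its absolute value and each monomial of bidegree $(i,j)$ by $a^ib^j$. Let $M_n(a,b)$ and $U_n(a,b)$ be the parts of degree $\leq n$ of the results. We show by induction that
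$$M_n\leq 2ab\quad\text{and}\quad U_n\leq2ab\qquad\text{on }\Delta=\{a,b\geq0,\ 2a+b\leq 1/6\}.$$
This is clear for $n=1$. For $(a,b)\in\Delta$ we have $U_{n-1}\leq a$, so $(U_{n-1},b)\in\Delta$, and \eqref{E1} gives
$$U_n\leq(e^a-1)b+M_{n-1}(U_{n-1},b)\leq\tfrac{11}{10}ab+4ab^2\leq2ab.$$
Now let $(2a,2b)\in\Delta$. Put $V=e^aU_n(a,b)\leq3ab$ and $Z=2a+2b+2M_{n-1}(a,b)$. We have $2V+Z\leq2a+2b+10ab\leq4a+2b$, so $(V,Z)\in\Delta$. Since $2^k-2\geq2^{k-1}$ for $k\geq2$, equation \eqref{E2} gives
$$\tfrac12M_n(2a,2b)\leq V+M_{n-1}(V,Z)\leq V(1+2Z)\leq\tfrac43V\leq4ab.$$
This is the required bound at the point $(2a,2b)$.
\end{proof}

\section{Coquecigrues}

\subsection{Definitions and examples}

\begin{definition}
A \textbf{coquecigrue} is a set $X$ with an element $1$, three binary operations $xy$, $x/y$, $x\rhd y$ and a unary operation $s$, subject to the identities below. We write
$$\cm xy=(x\rhd y)/y,\qquad q(x)=(xx)/s(x).$$
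\begin{enumerate}
\item[$(C_0)$] $1x=x1=x$ and $(xy)/y=x=(x/y)y$.
\item[$(C_1)$] $x\rhd(yz)=(x\rhd y)(x\rhd z)$, \ $x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z)$ \ and \ $x\rhd s(y)=s(x\rhd y)$.
\item[$(C_2)$] $1\rhd z=z$, \ $(xy)\rhd z=x\rhd(y\rhd z)$ \ and \ $s(x)\rhd z=x\rhd(x\rhd z)$.
\item[$(C_3)$] $q(x)q(x)=\cm xx$.
\item[$(C_4)$] $s(x)s(y)=(x\rhd\cm xy)\,s(xy)$.
\end{enumerate}
\end{definition}

By $(C_0)$, right translations are bijective, $x/x=1$ and $x/1=x$. The elements $x\rhd1$ and $s(1)$ are idempotent by $(C_1)$ and $(C_4)$, so they equal $1$. In particular $\{1\}$ is stable under all operations, and $\cm x1=\cm 1y=1$. By $(C_2)$, the maps $x\rhd-$ form a monoid in which every element has a left inverse. They are therefore automorphisms of $X$, and $(X,\rhd,1)$ is a pointed rack.

By \eqref{HP}, a group is a coquecigrue for $x/y=xy^{-1}$, $x\rhd y=xyx^{-1}$ and $s(x)=x^2$. Groups form the subvariety defined by
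\begin{equation}\label{groups}
(xy)z=x(yz),\qquad (x\rhd y)x=xy,\qquad s(x)=xx.
\end{equation}
This is (P1).

A \emph{local Lie coquecigrue} is a germ of finite dimensional smooth manifold at a point $1$, with germs of pointed smooth maps for the four operations, such that $(C_0)$--$(C_4)$ hold as identities of germs. An \emph{analytic coquecigrue} is a connected real analytic manifold with a coquecigrue structure whose operations are analytic.

\subsection{The descending central series}

A \emph{term} is an element $t$ of the free coquecigrue on finitely many variables. For a set $I$ of variables, $t|_I$ is obtained by replacing the other variables by $1$. We say that $t$ has \emph{order $\geq n$} if $t|_I=1$ whenever $|I|<n$. A term of order $\geq k$ in $k$ variables is called a \emph{commutator term}. For instance, $\cm xy$ is one.

\begin{definition}
$\gamma_nX$ is the set of values in $X$ of the terms of order $\geq n$.
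\end{definition}

We have $X=\gamma_1X\supset\gamma_2X\supset\cdots$. Morphisms preserve $\gamma_n$, surjective morphisms map $\gamma_n$ onto $\gamma_n$, and $\gamma_n$ commutes with filtered direct limits. We write $a\equiv b \bmod\gamma_n$ if $a/b\in\gamma_nX$.

\begin{lemma}\label{test}
\begin{enumerate}
\item Give each variable $x_i$ a weight $w_i\geq1$. Let $t,t'$ be terms such that $t|_I=t'|_I$ for every $I$ of total weight $<n$. Then $t(a_1,\dots,a_k)\equiv t'(a_1,\dots,a_k)\bmod\gamma_n$ for all $a_i\in\gamma_{w_i}X$.
\item Equivalence modulo $\gamma_n$ is a congruence, and the class of $1$ is $\gamma_nX$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write the $a_i$ as values of terms $t_i$ of order $\geq w_i$ in disjoint sets of variables. Let $J$ be a set of fewer than $n$ of these variables. The indices $i$ with $t_i|_J\neq1$ form a set of weight at most $|J|$. Hence $(t/t')(t_1,\dots,t_k)$ restricts to $1$ on $J$, and this term has order $\geq n$.

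2. By the first part, a term $t(y;z)$ with $t(y;1)=1$ takes its values in $\gamma_nX$ when the variables $z$ do, whatever the values of the variables $y$. (These are the ideal terms of \cite{GU}.) Now $a\equiv b$ means that $a=zb$ with $z\in\gamma_nX$. Symmetry, transitivity and compatibility with an operation $\omega$ follow by using the terms $y/(zy)$, $(z(z'y))/y$ and $\omega(z_1y_1,\dots)/\omega(y_1,\dots)$.
\end{proof}

Let $\gr_nX$ be the image of $\gamma_nX$ in $X/\gamma_{n+1}$. We say that $X$ has \emph{class $\leq c$} if $\gamma_{c+1}X=\{1\}$, and that it is \emph{nilpotent} if this holds for some $c$.

\begin{proposition}\label{graded}
\begin{enumerate}
\item The product makes $\gr_nX$ an abelian group. This group acts by left multiplication on $X/\gamma_{n+1}$, simply transitively on the fibres of the map to $X/\gamma_n$.
\item The action $\gr_nX\times X/\gamma_{n+1}\to X/\gamma_{n+1}$ is a morphism of coquecigrues.
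\item A commutator term induces multiadditive maps $\gr_{n_1}X\times\dots\times\gr_{n_k}X\to\gr_{n_1+\dots+n_k}X$. The images of the maps $(\gr_1X)^n\to\gr_nX$ so obtained generate $\gr_nX$.
\item The commutator $\cm xy$ makes $\gr X=\bigoplus_n\gr_nX$ a Leibniz algebra over $\Z$.
\item For a group, $\gamma_n$ is the usual descending central series, and $\gr$ is the usual Lie ring.
\end{enumerate}
\end{proposition}

\begin{proof}
1 and 2. Give weight $n$ to the variables $z,z',z_i$ and weight $1$ to the variables $a,a_i$. A set of weight $\leq n$ consists of a single variable of the first kind, or only of variables of the second kind. So Lemma \ref{test} gives, modulo $\gamma_{n+1}$,
$$zz'\equiv z'z,\qquad z(z'a)\equiv(zz')a,\qquad \omega(z_1a_1,\dots)\equiv\omega(z_1,\dots)\,\omega(a_1,\dots).$$
Inverses and simple transitivity come from right division.

3. The values lie in $\gamma_{n_1+\dots+n_k}$ by Lemma \ref{test}. The terms $t(xx',y,\dots)$ and $t(x,y,\dots)t(x',y,\dots)$ agree as soon as one variable is replaced by $1$. So the lemma gives additivity in the first argument, and similarly in the others. In particular the maps descend to the quotients. If $t$ is any term of order $\geq n$, then $t$ and the product of the $t|_I$ with $|I|=n$, taken in any order and with any bracketing, agree on every set of at most $n$ variables. Their values are therefore congruent modulo $\gamma_{n+1}$, and each $t|_I$ is a commutator term.

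4. Let $x,y,z$ belong to $\gamma_i,\gamma_j,\gamma_k$, and put $a=\cm xy$, $b=\cm xz$. Since $x\rhd-$ is an automorphism,
$$\cm x{\cm yz}=\cm{ay}{bz}\big/\cm yz.$$
Compare the right hand side with $\cm az\cm yb$, as terms in four independent variables $a,b,y,z$ of weights $i+j$, $i+k$, $j$, $k$. Both restrict to $1$ on $I$ unless $I$ meets $\{a,y\}$ and $\{b,z\}$. The only such sets of weight $\leq i+j+k$ are $\{y,z\}$, $\{a,z\}$ and $\{y,b\}$, and on these the two terms agree. Lemma \ref{test} gives the Leibniz identity.

5. An iterated commutator of $n$ elements belongs to $\gamma_n$. Conversely, a term of order $\geq n$ defines a word $w$ in a free group. In the expansion of $w$ under $x_i\mapsto1+X_i$, each nonconstant monomial contains at least $n$ distinct letters. By Magnus' theorem \cite[Chapter 5]{MKS}, a word whose expansion is $1$ modulo degree $n$ lies in the $n$-th term of the usual series.
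\end{proof}

This proves (P3). We will use two consequences. First, the map induced on $\gr_n$ by a morphism depends only on the map induced on $\gr_1$, and an endomorphism which is multiplication by an integer $k$ on $\gr_1$ is multiplication by $k^n$ on $\gr_n$. Secondly, in $\gr_nX$ we have $z\rhd z'=z'$, and $(C_3)$ gives $2(2z-s(z))=0$. So if $\gr_nX$ has no $2$-torsion, its coquecigrue structure is that of an abelian group.

\subsection{Cohomology}

An \emph{$X$-module} is an abelian group $M$ with a morphism of coquecigrues $\rho$ from $X$ to the group $Aut(M)$. Let $C^n$ be the group of maps $X^n\to M$. For $f\in C^n$, let $f(x)\in C^{n-1}$ be obtained by fixing the first argument, and put
$$f^x(y_1,\dots,y_n)=\rho_x^{-1}f(x\rhd y_1,\dots,x\rhd y_n).$$
We have
\begin{equation}\label{act}
f^x(y)=f(x\rhd y)^x,\qquad (f^x)^y=(f^{x\rhd y})^x,\qquad f^{s(x)}=(f^x)^x.
\end{equation}
The rack differential (compare \cite{EG}) is defined recursively by
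$$(df)(x)=f-f^x-d(f(x)),$$
where the last term is absent for $n=0$. By \eqref{act} and induction, $d(f^x)=(df)^x$, and it follows that $d^2=0$.

\begin{definition}
Put $K^0(X,M)=M$. Let $K^n(X,M)$ be the set of $f\in C^n$ such that, for all $x$,
$$f(x)\in K^{n-1}(X,M)\qquad\text{and}\qquad f(s(x))=f(x)+f(x)^x.$$
\end{definition}

By \eqref{act} and induction, $K^n$ is stable under $f\mapsto f^y$. Since $f-f^{s(x)}=(f-f^x)+(f-f^x)^x$, a second induction shows that $dK^n\subset K^{n+1}$. The \emph{cohomology of the coquecigrue} $X$ is that of this complex. For a local Lie coquecigrue and a finite dimensional smooth module, the same formulas for smooth germs define a complex $K^*_s(X,M)$.

\section{Coquecigrues and Leibniz algebras}

\subsection{From Leibniz algebras to coquecigrues}

Let $m$ be the series of Proposition \ref{series}. The substitution $(x,y)\mapsto(m(x,y),y)$ is invertible, and we write its inverse as $(x,y)\mapsto(x/y,y)$. The series $x/y$ has coefficients in $R_c$ in degrees $\leq c$.

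\begin{proposition}\label{construction}
In completed free Leibniz algebras over $\Q$, the operations
$$1=0,\qquad xy=m(x,y),\qquad x/y,\qquad x\rhd y=e^{\ad x}y,\qquad s(x)=2x$$
satisfy $(C_0)$--$(C_4)$, and $\cm xy=u(x,y)$.
\end{proposition}

\begin{proof}
Axiom $(C_0)$ holds because $\mu$ is mixed, and $(C_1)$ holds because $e^{\ad x}$ is a continuous automorphism. The equations \eqref{eqm} say that $\cm xy=u$ and that $(C_4)$ holds. As $\ad$ is a morphism to a Lie algebra, Proposition \ref{special} gives $e^{\ad m(x,y)}=e^{\ad x}e^{\ad y}$. The rest of $(C_2)$ is clear.

The subalgebra generated by $x$ satisfies $[[a,b],c]=0$, since its image under $\ad$ is abelian. By Proposition \ref{special}, $xx=2x+k$ with $k=\frac12u(x,x)$. Since $\ad k=0$, we have $m(k,z)=k+z$ in this subalgebra. Hence $q(x)=k$ and $q(x)q(x)=2k=\cm xx$, which is $(C_3)$.
\end{proof}

These formulas define a functor $\gg\mapsto\CC(\gg)$ in two situations. If $\gg$ is real and finite dimensional, then $\CC(\gg)$ is a local Lie coquecigrue with analytic operations, by Proposition \ref{convergence} and the implicit function theorem. If $\gg$ has class $\leq c$ over a ring $R$ with $R_c\subset R\subset\Q$, then $\CC(\gg)$ is a coquecigrue with polynomial operations. The identities hold in this case because a free Leibniz algebra of class $\leq c$ over $R$ embeds in the one over $\Q$.

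\subsection{From local Lie coquecigrues to Leibniz algebras}

Let $X$ be a local Lie coquecigrue and $\gg=T_1X$. Following \cite{Ki}, let $Ad_x$ be the differential of $x\rhd-$ at $1$, let $\ad$ be the differential of $Ad$ at $1$, and put $[x,y]=\ad(x)(y)$. By $(C_1)$, the maps $Ad_x$ preserve this bracket, so $\gg$ is a Leibniz algebra.

We use Sternberg's theorem \cite{St}. It states that a germ of smooth diffeomorphism at a fixed point is smoothly conjugate to its linear part if its eigenvalues satisfy $|\lambda_i|<1$ and there is no relation $\lambda_i=\prod\lambda_j^{n_j}$ with integers $n_j\geq0$, $\sum n_j\geq2$. For an analytic germ, the conjugation can be taken analytic (Poincar\'e). We also use an elementary fact.

\begin{lemma}\label{linear}
A smooth germ $f$ between vector spaces such that $f(2x)=2f(x)$ is linear.
\end{lemma}

\begin{proof}
We have $f(0)=0$ and $f(x)=2^nf(2^{-n}x)$, which tends to $df(0)(x)$.
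\end{proof}

\begin{proposition}\label{rigid}
There is an isomorphism $X\simeq\CC(\gg)$ which is tangent to the identity.
\end{proposition}

\begin{proof}
To first order we have $xy=x+y$, $x/y=x-y$ and $\cm xy=0$. So $(C_3)$ shows that the differential of $s$ at $1$ is $2\,id$. Sternberg's theorem, applied to $s^{-1}$, identifies $X$ with the germ of $\gg$ at $0$ in such a way that $s(x)=2x$.

By $(C_1)$ and Lemma \ref{linear}, $x\rhd y=Ad_x(y)$. By $(C_2)$, $Ad_{2x}=Ad_x^2$. The lemma applied to $x\mapsto\log Ad_x$ gives $x\rhd y=e^{\ad x}y$.

It remains to compare the product $m'$ of $X$ with $m$. Let $u'$ be the commutator of $X$ and $v'=e^{\ad x}u'$. Then $m',u',v'$ satisfy \eqref{eqm}. The smooth maps $u,u',v,v'$, $m'-x-y$ and $\delta=m'-m$ vanish for $x=0$ and for $y=0$, so they are $O(|x||y|)$. For small $r$, let $K$ be the least constant such that
$$|\delta(x,y)|\leq K|x||y|\qquad\text{on }B_r=\{2|x|+|y|\leq r\}.$$
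Below, $C$ denotes constants which do not depend on $r$.

Let $(2x,2y)\in B_r$, and write $m,m'$ for the values at $(x,y)$. If $r$ is small, then $(u',y)\in B_r$. We also have $(v',2m')\in B_r$, because
$$2|v'|+2|m'|\leq2|x|+2|y|+C|x||y|\leq4|x|+2|y|.$$
The first equation of \eqref{eqm} gives $m(u,y)-m(u',y)=\delta(u',y)$. Since $m(-,y)$ has a uniformly Lipschitz inverse, $|u-u'|$ and $|v-v'|$ are at most $CrK|x||y|$. The second equation gives
$$\delta(2x,2y)=\delta(v',2m')+\big(m(v',2m')-m(v,2m')\big)+\big(m(v,2m')-m(v,2m)\big).$$
The first two terms are bounded by $CrK|x||y|$. The partial derivative of $m$ in its second variable has norm at most $1+Cr$ in the region concerned, so the third term is bounded by $2(1+Cr)K|x||y|$. Hence $4K\leq(2+Cr)K$, and $K=0$ for small $r$.
\end{proof}

A morphism $\CC(\gg)\to\CC(\gg')$ commutes with $s$, so it is linear by Lemma \ref{linear}. It is therefore equal to its differential. Conversely, a morphism of Leibniz algebras commutes with the series which define $\CC$, and the tangent algebra of $\CC(\gg)$ is $\gg$. With Proposition \ref{special}, this proves our first main theorem.

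\begin{theorem}\label{lie}
The functor $T_1$ is an equivalence from the category of local Lie coquecigrues to the category of finite dimensional real Leibniz algebras, with inverse $\CC$. Every local Lie coquecigrue is analytic in a suitable chart. It is a local Lie group, with its usual division, conjugation and squaring, if and only if its tangent algebra is a Lie algebra.
\end{theorem}

\begin{remark}
The rack underlying $\CC(\gg)$ is the local rack of Covez. We use the notation of \cite{Co}, where $\gg=\gg_0\oplus_\omega Z_L(\gg)$ and $I(\omega)$ is the group $1$-cocycle which integrates $x\mapsto\omega(x,-)$. The group $G_0$ acts on $\gg$ by $g.(y,b)=(z,\,g.b+I(\omega)(g)(z))$, where $z=Ad_gy$. By definition,
$$I^2(\omega)(g,\exp y)=\int_0^1\exp(tz).I(\omega)(g)(z)\,dt.$$
So the local diffeomorphism $(y,b)\mapsto(\exp y,\int_0^1\exp(ty).b\,dt)$ is $G_0$-equivariant, and it is an isomorphism of local racks. This confirms an expectation of \cite[Section 3.4]{DW}.
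\end{remark}

\subsection{From local to analytic coquecigrues}

\begin{proposition}\label{global}
Let $X$ and $Y$ be analytic coquecigrues.
\begin{enumerate}
\item If $T_1X$ is a Lie algebra, then $X$ is a Lie group.
\item If $X$ is simply connected, every morphism $T_1X\to T_1Y$ is the differential of a unique analytic morphism $X\to Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The identities \eqref{groups} hold near $1$, hence everywhere.

2. The charts which linearize $s$ are analytic. So Theorem \ref{lie} gives a unique local morphism $\phi$, which is analytic on a connected open neighborhood $U$ of $1$. Define maps on $U^k$ by
$$p(a_1,\dots,a_k)=a_k(\cdots(a_2a_1)),\qquad p'(a_1,\dots,a_k)=\phi(a_k)(\cdots(\phi(a_2)\phi(a_1))).$$
The map $p$ is a submersion, because right translations are diffeomorphisms. Near $(1,\dots,1)$ we have $p'=\phi\circ p$. By analyticity, $dp'$ vanishes on $\ker dp$ everywhere. Thus, near each $a\in U^k$, we have $p'=\phi_a\circ p$ for a unique analytic germ $\phi_a$ at $p(a)$.

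Let $\beta$ be a path in $X$ which starts at $1$. Choose a subdivision $t_0<\dots<t_k$ such that $a_i(t)=\beta(t)/\beta(t_{i-1})$ lies in $U$ for $t\in[t_{i-1},t_i]$. Extend $a_i$ continuously by constants outside this interval. Then $p(a(t))=\beta(t)$, and the germs $\phi_{a(t)}$ continue $\phi$ along $\beta$. By the monodromy theorem, $\phi$ extends to $X$. The extension is a morphism, and is unique, by analyticity.
\end{proof}

Every Lie algebra is tangent to a simply connected analytic coquecigrue, namely its Lie group. So is every nilpotent Leibniz algebra, since the operations of $\CC(\gg)$ are then polynomial. The same holds if $[[\gg,\gg],\gg]=0$, where
$$xy=x+\tfrac12(y+e^{\ad x}y),\qquad x/y=x-\tfrac12(y+e^{\ad(x-y)}y).$$

\begin{remark}\label{limit}
Some local Lie coquecigrues do not extend to analytic ones. Take $\gg=\mathfrak{su}_2\oplus\mathfrak{su}_2$ with $[(x,a),(y,b)]=([x,y],[x,b])$, and $e\neq0$ in $\mathfrak{su}_2$ with $\exp e=1$. If $\gg=T_1X$ with $X$ analytic, the morphism $(t,\lambda)\mapsto(te,\lambda e)$ integrates to $E:\R^2\to X$. Since $x\mapsto(x,\lambda x)$ integrates to $SU_2\to X$, we have $E(1,\lambda)=1$ for all $\lambda$. Then $E(0,\lambda)=E(1,\lambda)/E(1,0)=1$, although $E$ is an immersion at $0$.
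\end{remark}

\subsection{From nilpotent coquecigrues to Leibniz algebras}

Fix $c\geq2$ and a ring $R$ with $R_c\subset R\subset\Q$. Define powers by $x^1=x$ and $x^{k+1}=x^kx$. A coquecigrue is \emph{$R$-local} if $x\mapsto x^k$ is bijective for each positive integer $k$ which is invertible in $R$. Let $\NN$ be the category of $R$-local coquecigrues of class $\leq c$.

If $X$ has class $\leq c$ and each $\gr_nX$ is an $R$-module, then $X$ belongs to $\NN$. Indeed, $(za)^k=z^ka^k$ for $z\in\gr_nX$ and $a\in X/\gamma_{n+1}$, so the $k$-th power is bijective on $X/\gamma_{n+1}$ by induction on $n$.

\begin{lemma}\label{free}
The category $\NN$ has a free object $T_r$ on $x_1,\dots,x_r$. If $F_r$ is the free coquecigrue on these generators, then $\gr_nT_r=\gr_nF_r\otimes R$ for $n\leq c$. Moreover $\gr_1T_r=R^r$.
\end{lemma}

\begin{proof}
Let $N=F_r/\gamma_{c+1}$, and let $\pi_k$ be its endomorphism $x_i\mapsto x_i^k$. All operations are additive on $\gr_1N$, so $\pi_k$ is multiplication by $k$ on $\gr_1N$. Hence it is multiplication by $k^n$ on $\gr_nN$. Let $T_r$ be the direct limit of
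$$N\xrightarrow{\pi_{k_1}}N\xrightarrow{\pi_{k_2}}N\longrightarrow\cdots,$$
where the $k_j$ run through the positive integers invertible in $R$, each of them infinitely often. Then $\gr_nT_r=\gr_nN\otimes R$, so $T_r\in\NN$. For $X\in\NN$, the map $\pi_k$ induces a bijection of $Hom(N,X)=X^r$. Hence $Hom(T_r,X)=X^r$.

As $2$ is invertible, the operations of $\gr_1T_r$ are those of an abelian group. So the $x_i$ span it over $R$. They are independent because $R^r$ belongs to $\NN$.
\end{proof}

Each $t\in T_r$ defines an \emph{operation} $X^r\to X$ on the objects of $\NN$. Morphisms commute with operations, and a composite of operations is an operation. An identity between operations holds in $\NN$ as soon as it holds for the generators of $T_r$. On an $R$-module, $t$ acts as the linear combination given by its class $\bar t\in\gr_1T_r=R^r$.

Let $\sigma$ be the endomorphism $x_i\mapsto s(x_i)$ of $T_r$. It acts on $\gr_nT_r$ by $2^n$. We call $t$ \emph{linear} if $\sigma(t)=s(t)$, that is, if the operation $t$ commutes with $s$.

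\begin{lemma}\label{module}
Each class in $\gr_1T_r$ contains exactly one linear element. The linear operations make each $X\in\NN$ an $R$-module, functorially, with zero element $1$ and with $s(x)=2x$.
\end{lemma}

\begin{proof}
The equation $\sigma(t)=s(t)$ always holds modulo $\gamma_2$. Suppose that $t$ solves it modulo $\gamma_n$, where $2\leq n\leq c$. The lifts to $T_r/\gamma_{n+1}$ of its class are the elements $zt$ with $z\in\gr_nT_r$. By Proposition \ref{graded},
$$\sigma(zt)=(2^nz)\,\sigma(t),\qquad s(zt)=(2z)\,s(t).$$
Since $2^n-2$ is invertible, exactly one lift is a solution. This proves the first claim.

The projections, the constant $1$ and $s$ are linear, and composites of linear operations are linear. By the first claim, two linear operations which agree on $R$-modules are equal. So the linear lifts of $x+y$ and of $\lambda x$, $\lambda\in R$, satisfy the axioms of a module, and the lifts of $0$ and $2x$ are $1$ and $s(x)$.
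\end{proof}

We now write $0$ for the neutral element, and we record three facts about $T_r$.
\begin{enumerate}
\item[(a)] \emph{We have $T_r=\bigoplus_{n=1}^cT_r^n$, where $\sigma=2^n$ on $T_r^n$, and $\gamma_nT_r=\bigoplus_{k\geq n}T_r^k$.} Indeed $\gamma_nT_r$ is a submodule, because $T_r/\gamma_n$ belongs to $\NN$. The linear map $\sigma$ acts by $2^n$ on $\gr_n$, and the differences of these scalars are invertible.
\item[(b)] \emph{For an operation $t$, $a_i\in T_r$ and $z_i\in\gamma_nT_r$, we have $t(a+z)\equiv t(a)+\bar t(z)\bmod\gamma_{n+1}$.} Indeed the action map of Proposition \ref{graded} is a morphism of $\NN$. It is therefore linear, so that it sends $(z,a)$ to $z+a$, and it commutes with $t$.
\item[(c)] \emph{If $e\in\gamma_nT_2$ and $a,b\in T_r$, the class of $e(a,b)$ in $\gr_n$ depends only on $a$ and $b$ modulo $\gamma_2$.} Indeed the effect on $\gr_n$ of a morphism $T_2\to T_r$ is determined by its effect on $\gr_1$.
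\end{enumerate}
Define the operation $[x,y]$ as the component of $\cm xy$ in $T_2^2$.

\begin{proposition}\label{recover}
This bracket makes each $X\in\NN$ a Leibniz algebra $\mathbf L(X)$ of class $\leq c$ over $R$, and $X=\CC(\mathbf L(X))$.
\end{proposition}

\begin{proof}
It is enough to check the identities on the generators of the $T_r$.

\emph{The bracket.} By definition $[2x,2y]=4[x,y]$. So $[x+x',y]-[x,y]-[x',y]$ belongs to $T_3^2$. It also belongs to $\gamma_3$, because the commutator is biadditive on $\gr_1$. Hence it is zero. The second variable is treated in the same way, and a biadditive map is $R$-bilinear. By (b), a bracket with one argument in $\gamma_n$ lies in $\gamma_{n+1}$.

The operation $[x,y]-\cm xy$ lies in $\gamma_3T_2$ and vanishes for $x=0$ and for $y=0$. By (c), its value lies in $\gamma_4$ when one argument is in $\gamma_2$. So Proposition \ref{graded} shows that
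$$J=[x,[y,z]]-[[x,y],z]-[y,[x,z]]$$
belongs to $\gamma_4T_3$. As $\sigma J=8J$, we get $J=0$ from (a). Thus $\mathbf L(X)$ is a Leibniz algebra of class $\leq c$.

\emph{The conjugation.} Put $\epsilon(x,y)=x\rhd y-e^{\ad x}y$. It is linear in $y$, since $x\rhd-$ is a morphism of $\NN$. By (b), $x\rhd y=\cm xy\,y\equiv y+[x,y]\bmod\gamma_3$, so $\epsilon\in\gamma_3$. Suppose that $\epsilon\in\gamma_n$ with $3\leq n\leq c$. By $(C_2)$ and (c),
$$\epsilon(2x,y)=\epsilon(x,x\rhd y)+e^{\ad x}\epsilon(x,y)\equiv2\epsilon(x,y)\mod\gamma_{n+1}.$$
Hence $2^n\epsilon\equiv\sigma\epsilon\equiv4\epsilon$. Since $2^n-4$ is invertible, $\epsilon\in\gamma_{n+1}$. By induction $\epsilon=0$.

\emph{The product.} Put $\delta(x,y)=xy-m(x,y)\in\gamma_2T_2$. Suppose that $\delta\in\gamma_n$ with $2\leq n\leq c$, and compute in $T_2/\gamma_{n+1}$. As $\delta(0,y)=0$, fact (c) gives $ab=m(a,b)$ whenever $a\in\gamma_2$. In particular
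$$m(\cm xy,y)=x\rhd y=m(u,y),$$
so $\cm xy=u$. Brackets with $\delta$ vanish in this quotient, and $(C_4)$ becomes
$$m(2x,2y)+2^n\delta=m\big(v,2m(x,y)+2\delta\big)=m\big(v,2m(x,y)\big)+2\delta.$$
By \eqref{eqm}, $(2^n-2)\delta=0$. So $\delta\in\gamma_{n+1}$, and by induction $\delta=0$. The division is determined by the product.
\end{proof}

\begin{theorem}\label{malcev}
The functors $\CC$ and $\mathbf L$ are inverse isomorphisms between the category of Leibniz algebras of class $\leq c$ over $R$ and the category of $R$-local coquecigrues of class $\leq c$. Lie algebras correspond to groups. In particular, nilpotent Leibniz algebras over $\Q$ are the same as uniquely divisible nilpotent coquecigrues.
\end{theorem}

\begin{proof}
Let $\gg$ have class $\leq c$ over $R$. A term of order $\geq n$ acts on $\CC(\gg)$ as a Leibniz polynomial in which every monomial contains at least $n$ distinct variables. So $\CC(\gg)$ has class $\leq c$. It is $R$-local, because $x^k$ is $kx$ plus terms of higher degree. Hence $\CC(\gg)\in\NN$.

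By Proposition \ref{recover}, it remains to check that $\mathbf L\CC(\gg)=\gg$. By naturality, each operation acts on the $\CC(\gg)$ as a Leibniz polynomial. A linear operation $t$ commutes with $x\mapsto2x$. Its polynomial is therefore homogeneous of degree one, and equal to $\bar t$. So the module structure is the original one. In the same way, the polynomial of the new bracket is homogeneous of degree two. It agrees with $u$ modulo degree three, so it is the original bracket.

If $\gg$ is a Lie algebra, then $\CC(\gg)$ is a group by Proposition \ref{special}. If $X$ is a group, then $u(x,x)=\sum_{k\geq1}(\ad x)^kx/k!$ vanishes on $\mathbf L(X)$. This element is the image of $[x,x]$ by a unipotent operator, so $[x,x]=0$.
\end{proof}

\subsection{From free coquecigrues to free Leibniz algebras}

\begin{theorem}\label{witt}
Let $F$ be the free coquecigrue on a set $S$. The canonical morphism from the free Leibniz algebra on $S$ over $\Z$ to $\gr F$ is injective. In degrees $\leq c$ it becomes bijective after tensoring with $R_c$. In particular, $\gr F\otimes\Q$ is the free Leibniz algebra on $S$ over $\Q$.
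\end{theorem}

\begin{proof}
By passing to direct limits, we may assume that $S$ is finite, with $r$ elements. Take $R=R_c$. By Theorem \ref{malcev}, $\mathbf L(T_r)$ is the free Leibniz algebra of class $\leq c$ on $S$ over $R$. By (a), $\gamma_nT_r$ is its part of degree $\geq n$. The commutator is $u=[x,y]+\cdots$, and $u$ is mixed, so it induces the bracket of this algebra on $\gr T_r$. Lemma \ref{free} gives the bijection. Injectivity follows, since a free Leibniz algebra over $\Z$ has no torsion.
\end{proof}

We now show that every prime has to be inverted, whichever definition of coquecigrue is adopted. We keep only the formal content of (P1) and (P3).

\begin{definition}
A \textbf{generalization of groups with central series} consists of the following data.
\begin{enumerate}
\item A category $\mathcal C$ with an underlying set functor and with free objects on finite sets, and a functor from groups to $\mathcal C$ which commutes with the underlying set functors.
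\item For $X\in\mathcal C$, a functorial tower of quotient sets $X\to\cdots\to X_2\to X_1$, where $X_1=\gr_1X$ is functorially an abelian group.
\item For $n\geq2$, a functorial abelian group $\gr_nX$ with a functorial action on $X_n$, simply transitive on each fibre of $X_n\to X_{n-1}$.
\end{enumerate}
For a group $G$ we require that $G_n=G/\gamma_{n+1}G$, and that $G_1$ has its usual group law.
\end{definition}

Our coquecigrues are an example, by Proposition \ref{graded}.

\begin{theorem}\label{obstruction}
Let $\mathcal C$ be any generalization of groups with central series, with a functorial graded bracket on $\gr$. Let $p$ be a prime, and let $F\in\mathcal C$ be free on $x_1,\dots,x_p$. Then $\gr F\otimes\Z_{(p)}$ is not the free Leibniz algebra on the classes of the $x_i$. The failure occurs in some degree $\leq p$.
\end{theorem}

\begin{proof}
Suppose the contrary. The group $\Z/p$ acts on $F$ by permuting the generators cyclically. For $n\leq p$, the module $\gr_nF\otimes\Z_{(p)}$ has a basis indexed by the words of length $n$ in the $x_i$, and $\Z/p$ permutes this basis freely. The group $H^1(\Z/p,\gr_nF)$ is killed by $p$, and its formation commutes with localization. Hence
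$$H^1(\Z/p,\gr_nF)=0\qquad(n\leq p).$$

The element $x_1+\dots+x_p$ of $F_1$ is fixed. The fibre of $F_n$ over a fixed point of $F_{n-1}$ is an equivariant torsor under $\gr_nF$. For $n\leq p$ it therefore contains a fixed point. So $x_1+\dots+x_p$ lifts to a fixed point of $F_p$.

Now map $F$ to the free group $\Gamma$ on $x_1,\dots,x_p$. This morphism is equivariant. We obtain a word $w\in\Gamma$, with exponent sum $1$ in each letter, such that
\begin{equation}\label{cyclic}
w(x_1,\dots,x_p)\equiv w(x_2,\dots,x_p,x_1)\mod\gamma_{p+1}\Gamma.
\end{equation}

We show that there is no such word. Let $A=\mathbb F_p[t]/(t^p-1)$, and let $W=A\rtimes\langle t\rangle$ with $t$ of order $p$. We have $\gamma_{p+1}W=(t-1)^pA=0$, so \eqref{cyclic} is an identity in $W$. For $a_i\in A$, collecting the powers of $t$ gives
$$w(a_1t,\dots,a_pt)=\lambda(a_1,\dots,a_p)\,t^p=\lambda(a_1,\dots,a_p),$$
where $\lambda:A^p\to A$ is additive. By \eqref{cyclic}, $\lambda$ is invariant under cyclic permutations. Hence
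$$\lambda(a,\dots,a)=p\,\lambda(a,0,\dots,0)=0.$$
On the other hand, $w(g,\dots,g)=g^p$ for all $g$, so $\lambda(a,\dots,a)=(1+t+\dots+t^{p-1})a$. This is not zero when $a$ is the unit of the ring $A$, a contradiction.
\end{proof}

A proper subring of $\Q$ is contained in some $\Z_{(p)}$. So Theorems \ref{witt} and \ref{obstruction} together decide the discrete problem.

\begin{theorem}
Let $R$ be a subring of $\Q$. There is a generalization of groups with central series in which $\gr$ is functorially a Leibniz algebra, and in which $\gr F\otimes R$ is the free Leibniz $R$-algebra on the generators for each free object $F$, if and only if $R=\Q$.
\end{theorem}

\begin{remark}
If $2$ is a primitive root modulo $p$, for instance if $p=3,5,11$ or $13$, then $R_{p-1}\subset\Z_{(p)}$. For these primes, Theorem \ref{witt} shows that the degree $p$ in Theorem \ref{obstruction} is optimal.
\end{remark}

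\subsection{From Leibniz cohomology to coquecigrue cohomology}

Let $X=\CC(\gg)$ be a local Lie coquecigrue and $M$ a finite dimensional real vector space. By Theorem \ref{lie}, smooth $X$-module structures on $M$ correspond to morphisms $\gg\to\mathfrak{gl}(M)$, that is, to symmetric representations $M^s$. The algebra $\gg$ acts on $CL^n(\gg,M^s)=Hom(\gg^{\otimes n},M)$ by
$$(\theta_x\omega)(y_1,\dots,y_n)=x.\omega(y_1,\dots,y_n)-\sum_i\omega(y_1,\dots,[x,y_i],\dots,y_n).$$
We have $\omega^x=e^{-\theta_x}\omega$, and the Leibniz differential is given by Cartan's formula $(d\omega)(x)=\theta_x\omega-d(\omega(x))$. Covez \cite{Co} integrated Leibniz cocycles of degrees one and two over cubes. We do this in all degrees, by putting $I=id$ in degree $0$ and
$$I(\omega)(x)=\int_0^1I(\omega(x))^{tx}\,dt.$$

\begin{theorem}\label{vanest}
The map $I$ is an isomorphism of complexes $CL^*(\gg,M^s)\to K^*_s(X,M)$. Hence the cohomology of a local Lie coquecigrue is the Leibniz cohomology of its tangent algebra.
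\end{theorem}

\begin{proof}
We argue by induction on the degree. By \eqref{act}, $I(\omega^y)=I(\omega)^y$. So
$$I(\omega)(x)=I\big(\varphi(\theta_x)(\omega(x))\big),\qquad\text{where }\varphi(t)=\frac{1-e^{-t}}t.$$
The relation $2\varphi(2t)=(1+e^{-t})\varphi(t)$ shows that $I(\omega)\in K_s^n$. The Taylor series of $I(\omega)$ begins with $\omega$, so $I$ is injective. Since $\varphi(\theta_x)\theta_x\omega=\omega-\omega^x$, we have
$$I(d\omega)(x)=I(\omega)-I(\omega)^x-d\big(I(\omega)(x)\big)=(dI(\omega))(x).$$

Let $f\in K^n_s$, and choose a small ball on which its defining identities hold. By induction, $f(x)=I(g(x))$ for all arguments in this ball. Here $g(x)\in CL^{n-1}$ is a Taylor coefficient of $f(x)$, so it is smooth in $x$. The identity for $f(s(x))$ gives $g(2x)=(1+e^{-\theta_x})g(x)$. Hence $\omega(x)=\varphi(\theta_x)^{-1}g(x)$ satisfies $\omega(2x)=2\omega(x)$. By Lemma \ref{linear} it is linear on the ball, and $f=I(\omega)$.
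\end{proof}

\subsection{Example of the coquecigrue of a non-split Leibniz algebra}

Consider the algebra $\gg=\R^5$ of \cite{Co}, whose nonzero brackets are
$$[e_1,e_1]=[e_1,e_2]=e_3,\qquad[e_2,e_1]=[e_2,e_2]=[e_1,e_3]=e_4,\qquad[e_1,e_4]=[e_2,e_3]=e_5.$$
With $D=\ad e_1$, we have $\ad x=x_1D+x_2D^2$ and $D^4=0$. Hence $e^{\ad x}-1=\alpha_1D+\alpha_2D^2+\alpha_3D^3$, where
$$\alpha_1=x_1,\qquad\alpha_2=x_2+\tfrac12x_1^2,\qquad\alpha_3=x_1x_2+\tfrac16x_1^3.$$
Since $[[\gg,\gg],\gg]=0$, Proposition \ref{special} applies. With $\eta=y_1+y_2$, the commutator is
$$\cm xy=\big(0,\ 0,\ \alpha_1\eta,\ \alpha_1y_3+\alpha_2\eta,\ \alpha_1y_4+\alpha_2y_3+\alpha_3\eta\big),$$
and the operations on $\R^5$ are
$$xy=x+y+\tfrac12\cm xy,\qquad x\rhd y=y+\cm xy,\qquad s(x)=2x.$$
By Proposition \ref{global}, this is the only simply connected analytic coquecigrue with tangent algebra $\gg$, up to isomorphism. Its associator is
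$$(xy)z-x(yz)=\tfrac14(e^{\ad x}-1)(e^{\ad y}-1)z,$$
which equals $\frac14e_5$ for $x=y=e_1$ and $z=e_3$.

\begin{thebibliography}{MKS}
\bibitem[BW]{BW} M. Bordemann and F. Wagemann, Global integration of Leibniz algebras, \emph{J. Lie Theory} 27 (2017), 555--567.
\bibitem[Co]{Co} S. Covez, The local integration of Leibniz algebras, \emph{Ann. Inst. Fourier} 63 (2013), 1--35.
\bibitem[Da1]{Da1} T. Datuashvili, Central series for groups with action and Leibniz algebras, \emph{Georgian Math. J.} 9 (2002), 671--682.
\bibitem[Da2]{Da2} T. Datuashvili, Witt's theorem for groups with action and free Leibniz algebras, \emph{Georgian Math. J.} 11 (2004), no. 4.
\bibitem[DW]{DW} B. Dherin and F. Wagemann, Deformation quantization of Leibniz algebras, arXiv:1310.6854.
\bibitem[EG]{EG} P. Etingof and M. Gra\~na, On rack cohomology, \emph{J. Pure Appl. Algebra} 177 (2003), 49--59.
\bibitem[GU]{GU} H.P. Gumm and A. Ursini, Ideals in universal algebras, \emph{Algebra Universalis} 19 (1984), 45--54.
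\bibitem[HL]{HL} M. Hartl and B. Loiseau, On actions and strict actions in homological categories, \emph{Theory Appl. Categ.} 27 (2013), 347--392.
\bibitem[Ki]{Ki} M.K. Kinyon, Leibniz algebras, Lie racks, and digroups, \emph{J. Lie Theory} 17 (2007), 99--114.
\bibitem[KW]{KW} M.K. Kinyon and A. Weinstein, Leibniz algebras, Courant algebroids, and multiplications on reductive homogeneous spaces, \emph{Amer. J. Math.} 123 (2001), 525--550.
\bibitem[La1]{La1} M. Lazard, Sur les groupes nilpotents et les anneaux de Lie, \emph{Ann. Sci. \'Ecole Norm. Sup.} 71 (1954), 101--190.
\bibitem[La2]{La2} M. Lazard, Lois de groupes et analyseurs, \emph{Ann. Sci. \'Ecole Norm. Sup.} 72 (1955), 299--400.
\bibitem[Lo1]{Lo93} J.-L. Loday, Une version non commutative des alg\`ebres de Lie: les alg\`ebres de Leibniz, \emph{Enseign. Math.} 39 (1993), 269--293.
\bibitem[Lo2]{Lo03} J.-L. Loday, Algebraic K-theory and the conjectural Leibniz K-theory, \emph{K-Theory} 30 (2003), 105--127.
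\bibitem[Lo3]{Lo11} J.-L. Loday, Some problems in operad theory, arXiv:1109.3290.
\bibitem[LP]{LP} J.-L. Loday and T. Pirashvili, Universal enveloping algebras of Leibniz algebras and (co)homology, \emph{Math. Ann.} 296 (1993), 139--158.
\bibitem[MKS]{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.
\bibitem[Mo1]{Mo1} J. Mostovoy, On the notion of lower central series for loops, arXiv:math/0410515.
\bibitem[Mo2]{Mo2} J. Mostovoy, A comment on the integration of Leibniz algebras, \emph{Comm. Algebra} 41 (2013), 185--194.
\bibitem[St]{St} S. Sternberg, Local contractions and a theorem of Poincar\'e, \emph{Amer. J. Math.} 79 (1957), 809--824.
\bibitem[SV]{SV} M. Szymik and T. Vik, Groups, conjugation and powers, preprint, 2021.
\end{thebibliography}
\end{document}
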